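\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\GL}{GL}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\oplex}{\mathrm{oplex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Ideals in general position]{On intersections, products and Tor modules\\ of ideals in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ and $J$ be homogeneous ideals in a polynomial ring and $g$ a general change of coordinates. In characteristic zero, we give an asymptotically sharp bound for the Hilbert function of $I\cap g(J)$ with no assumption on $I$ or $J$. We also prove the conjecture of Caviglia and Murai on $\Tor_i(S/I,S/g(J))$. For $i\ge2$ we prove it for all ideals in every characteristic, and we extend this result to any number of ideals.
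\end{abstract}

\maketitle

\section{Introduction}

Many invariants of a homogeneous ideal are extremal for the lex ideal with the same Hilbert function. This is the case for graded Betti numbers \cite{Bi,Hu,Pa} and for the Hilbert function of a general hyperplane section \cite{Gr}. Both results concern the Tor modules of two ideals in general position, one of which is generated by linear forms. In this paper, we allow both ideals to be arbitrary.

Let $K$ be an infinite field, $S=K[x_1,\dots,x_n]$ a standard graded polynomial ring and $\mm=(x_1,\dots,x_n)$. For a graded module $M$, we put $H(M,d)=\dim_KM_d$. Given a homogeneous ideal $I$, let $I^\lex$ be the lex ideal with the Hilbert function of $I$, for the ordering $x_1>\dots>x_n$. Let $\op$ be the change of coordinates $x_i\mapsto x_{n+1-i}$, and put $I^\oplex=\op(I^\lex)$. The following result \cite{Gr} holds in every characteristic (see also \cite[Theorem 4.2.12]{BH}).

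\begin{theorem}[Green]\label{green}
If $I$ is a homogeneous ideal and $h$ is a general linear form, then $H(I\cap(h),d)\le H(I^\lex\cap(x_n),d)$ for all $d$.
\end{theorem}

Herzog and Popescu \cite{HP} and Gasharov \cite{Ga} replaced $h$ by a general form of any degree. Caviglia and Murai \cite[Theorems 1.3 and 1.4]{CM} replaced it by a second ideal. Below, $\Gin_\lex$ is the lexicographic generic initial ideal.

\begin{theorem}[Caviglia--Murai]\label{cm}
Let $\mathrm{char}(K)=0$, let $I,J$ be homogeneous ideals, and let $g\in\GL_n(K)$ be general. The following hold for all $d$.
\begin{itemize}
\item[(i)] If $\Gin_\lex(J)$ is lex, then $H(I\cap g(J),d)\le H(I^\lex\cap J^\oplex,d)$.
\item[(ii)] $H(Ig(J),d)\ge H(I^\lex J^\oplex,d)$.
\end{itemize}
\end{theorem}

They observed that (i) is false without the assumption on $J$. Our first result is a bound, of Brunn--Minkowski type, which holds for all pairs.

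\begin{theorem}\label{intersection}
Let $n\ge2$ and $d\ge1$, and suppose that $\mathrm{char}(K)$ is zero or larger than $d$. Let $I,J$ be homogeneous ideals, let $g\in\GL_n(K)$ be general, and let $m=n-1$ or $m=d$.
\begin{itemize}
\item[(i)] If $H(I,d)+H(J,d)\ge H(S,d)$, then
$$H(I\cap g(J),d)^{\frac1m}+H(S,d)^{\frac1m}\le H(I,d)^{\frac1m}+H(J,d)^{\frac1m}.$$
\item[(ii)] If $H(I,d)+H(J,d)\le H(S,d)$, then
$$H(S/(I+g(J)),d)^{\frac1m}+H(S,d)^{\frac1m}\le H(S/I,d)^{\frac1m}+H(S/J,d)^{\frac1m}.$$
\end{itemize}
\end{theorem}

Part (ii) is also an upper bound for the intersection, because
$$H(I\cap g(J),d)=H(S/(I+g(J)),d)+H(I,d)+H(J,d)-H(S,d).$$
The theorem is asymptotically sharp for all densities of $I_d$ and $J_d$ in $S_d$, both when $n$ is fixed and $d\to\infty$ and when $d$ is fixed and $n\to\infty$ (Remark \ref{sharp}). In the range of part (i), it shows that Theorem \ref{cm}(i) holds for every $J$ up to a term of lower order (Corollary \ref{asymp}). We do not determine the exact maximum of $H(I\cap g(J),d)$ for each $n$ and $d$. We show, however, that in general no single pair of ideals attains it in all degrees (Remark \ref{nopair}).

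Caviglia and Murai conjectured \cite[Conjecture 1.5]{CM} that, if $\mathrm{char}(K)=0$ and $\Gin_\lex(J)$ is lex, then for a general $g$
\begin{equation}\label{conj}
H(\Tor_i(S/I,S/g(J)),d)\le H(\Tor_i(S/I^\lex,S/J^\oplex),d)
\end{equation}
for all $i$ and $d$. Theorem \ref{cm} gives the cases $i=0,1$. When $J$ is generated by linear forms, \eqref{conj} is a theorem of Conca \cite[Theorem 4.2]{Co}; the preprint \cite{JN} considers this case in positive characteristic. We are not aware of other progress. We prove the conjecture, and show that neither assumption is needed for $i\geq 2$.

\begin{theorem}\label{two}
Let $I,J$ be homogeneous ideals and let $g\in\GL_n(K)$ be general. In every characteristic, \eqref{conj} holds for all $i\ge2$ and all $d$, and $H(Ig(J),d)\ge H(I^\lex J^\oplex,d)$ for all $d$. In particular, the conjecture of Caviglia and Murai is true.
\end{theorem}

This is the case $r=2$ of the next statement. For modules $M_1,\dots,M_r$ with free resolutions $F_1,\dots,F_r$, we write $\Tor_i(M_1,\dots,M_r)=H_i(F_1\otimes_S\dots\otimes_SF_r)$.

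\begin{theorem}\label{many}
Let $I_1,\dots,I_r$ be homogeneous ideals, put $L_j=I_j^\lex$, and let $(g_1,\dots,g_r)\in\GL_n(K)^r$ be general. In every characteristic, the following hold for all $d$.
\begin{itemize}
\item[(i)] For all $i\ge r$,
\begin{multline*}
H(\Tor_i(S/g_1(I_1),\dots,S/g_r(I_r)),d)\\
\le H(\Tor_i(S/g_1(L_1),\dots,S/g_r(L_r)),d).
\end{multline*}
\item[(ii)] $H(g_1(I_1)\cdots g_r(I_r),d)\ge H(g_1(L_1)\cdots g_r(L_r),d)$.
\end{itemize}
\end{theorem}

For $r\ge2$, the inequality in (i) can fail for each $i<r$ (Remark \ref{range}). After some reductions in Section 2, we prove Theorems \ref{two} and \ref{many} in Section 3 and Theorem \ref{intersection} in Section 4.

\section{General changes of coordinates and Borel-fixed ideals}

A property holds for a \textit{general} element of $\GL_n(K)^r$ if it holds on a non-empty Zariski open subset. We write $\Gin(I)$ for $\Gin_\lex(I)$. This is a \textit{Borel-fixed} ideal, that is, it is fixed by the group of invertible substitutions with $x_j\mapsto\sum_{i\le j}a_{ij}x_i$ for all $j$ \cite[\S15.9]{Ei}. Lex ideals are Borel-fixed as well.

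The first two lemmas follow the reductions made for $r=2$ in \cite[Section 2 and Remark 3.5]{CM}.

\begin{lemma}\label{generic}
Let $I_1,\dots,I_r$ be homogeneous ideals. On a non-empty open subset of $\GL_n(K)^r$, all the numbers
$$H(\Tor_i(S/g_1(I_1),\dots,S/g_r(I_r)),d)\quad\text{and}\quad H(g_1(I_1)\cdots g_r(I_r),d)$$
are constant. Call these values $\tau_{i,d}(I_1,\dots,I_r)$ and $\pi_d(I_1,\dots,I_r)$. Then
\begin{align*}
\tau_{i,d}(I_1,\dots,I_r)&\le\tau_{i,d}(\Gin(I_1),\dots,\Gin(I_r)),\\
\pi_d(I_1,\dots,I_r)&\ge\pi_d(\Gin(I_1),\dots,\Gin(I_r)).
\end{align*}
\end{lemma}

\begin{proof}
Apply $g_j$ to the matrices of a finite free resolution of $S/I_j$, and take the tensor product of the resulting complexes. The numbers in question are determined by the ranks, in each degree, of the differentials and of the map from a free module onto $g_1(I_1)\cdots g_r(I_r)$. These are finitely many matrices over $S$ whose entries depend polynomially on the $g_j$. By generic freeness applied to their cokernels, all the ranks are constant on one non-empty open set, and there they are maximal. Thus $\tau_{i,d}$ is the minimum, and $\pi_d$ the maximum, over all $(g_1,\dots,g_r)$.

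We may assume that $\Gin(I_j)$ is the initial ideal of $I_j$. By \cite[\S15.8]{Ei}, there is a graded ideal $\tilde I_j\subset S[T]$, where $\deg T=0$, such that $S[T]/\tilde I_j$ is $K[T]$-free, and $\tilde I_j$ specializes to $\Gin(I_j)$ at $T=0$ and to a translate of $I_j$ at every $T=\lambda\ne0$. A free resolution of $S[T]/\tilde I_j$ remains a resolution after each specialization. Fix $(g_1,\dots,g_r)$ general for the ideals $\Gin(I_j)$, and repeat the construction above over $S[T]$. In degree $d$ we obtain matrices over $K[T]$, whose ranks at a general $\lambda$ are at least their ranks at $0$. Both inequalities follow.
\end{proof}

When $r=2$, applying $g_1^{-1}$ shows that the general values are those of the pair $(I_1,g(I_2))$ for a general $g$.

\begin{lemma}\label{cell}
If $B,B'$ are Borel-fixed and $g$ is general, then some change of coordinates takes $(B,g(B'))$ to $(B,\op(B'))$.
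\end{lemma}

\begin{proof}
A general $g$ can be written as $b\circ\op\circ b'$ with $b,b'$ in the Borel group. Apply $b^{-1}$.
\end{proof}

In positive characteristic a Borel-fixed ideal need not be stable, so we use its Pommaret basis \cite{Se} instead of its minimal generators. We include proofs of the facts that we need. For a monomial $u=x_{i_1}\cdots x_{i_e}\ne1$ with $i_1\le\dots\le i_e$, put $\max u=i_e$ and $c(u)=\max u-1$. The monomials $x_{i_1}\cdots x_{i_l}$, for $0\le l\le e$, are the \textit{prefixes} of $u$. For a Borel-fixed ideal $B\ne S$, let $\cP(B)$ be the set of monomials $u\in B$ with $u/x_{\max u}\notin B$. Each monomial of $B$ has exactly one prefix in $\cP(B)$, namely its shortest prefix in $B$. Hence
\begin{equation}\label{cones}
B=\bigoplus_{u\in\cP(B)}u\,K[x_{\max u},\dots,x_n].
\end{equation}

\begin{lemma}\label{filtration}
The set $\cP(B)$ is finite. It can be ordered as $u_1,\dots,u_s$ so that, for every $a$,
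$$(u_1,\dots,u_a)/(u_1,\dots,u_{a-1})\cong\big(S/(x_1,\dots,x_{c(u_a)})\big)(-\deg u_a).$$
If $B$ is lex, we may also require $\deg u_1\le\dots\le\deg u_s$.
\end{lemma}

\begin{proof}
Let $u\in\cP(B)$ and $k=\max u$, and let $v$ be a minimal generator of $B$ dividing $u$. Then $x_k$ has the same exponent $e$ in $u$ and $v$. For $i<k$, the substitution $x_k\mapsto x_k+x_i$ shows that $vx_i^e/x_k^e\in B$. This monomial does not divide $u/x_k$, so the exponent of $x_i$ in $u$ is less than $\deg v$. Thus $\cP(B)$ is finite.

Order $\cP(B)$ by lexicographically decreasing exponent vectors, without regard to degree. Let $i<\max u$, and let $u'$ be the prefix of $x_iu$ in $\cP(B)$. The part $u_0$ of $u$ in the variables $x_1,\dots,x_i$ is a proper prefix of $u$, so $u_0\notin B$. Therefore $u_0x_i$ is a prefix of $u'$, and $u'$ precedes $u$. If $B$ is lex, then $x_iu/x_{\max u}\in B$, so $\deg u'\le\deg u$. In that case $u'$ still precedes $u$ if we order by increasing degree first.

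For either order, the module on the left in the statement is thus a quotient of the module on the right. By \eqref{cones}, the two sides have the same sum of Hilbert series over all $a$. So each of these surjections is an isomorphism.
\end{proof}

Let $h_k(B,e)$ be the number of monomials of degree $e$ in $B\cap K[x_1,\dots,x_k]$. The next lemma is the counting argument of Bigatti \cite{Bi} and Hulett \cite{Hu}, applied to $\cP(B)$. Green's theorem is used in a similar way in \cite{CGP,CK}.

\begin{lemma}\label{compare}
Let $B\ne S$ be Borel-fixed and let $L=B^\lex$.
\begin{itemize}
\item[(i)] $h_k(B,e)\ge h_k(L,e)$ for all $k$ and $e$.
\item[(ii)] For every $e$ and every non-negative non-decreasing function $\varphi$ on $\{0,\dots,n-1\}$,
$$\sum_{u\in\cP(B),\ \deg u=e}\varphi(c(u))\le\sum_{u\in\cP(L),\ \deg u=e}\varphi(c(u)).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Equality holds for $k=n$ and for $k=0$. Let $\bar B$ and $\bar L$ be the intersections of $B$ and $L$ with $K[x_1,\dots,x_{n-1}]$. The Borel orbit of $x_n$ is dense in $S_1$, so Theorem \ref{green} gives $H(\bar B,e)\ge H(\bar L,e)$ for all $e$. Since $\bar L$ is lex, $\bar B^\lex\supset\bar L$. Since $\bar B$ is Borel-fixed, we conclude by induction on $n$.

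(ii) It suffices to treat the indicator function of $\{c: c\ge k\}$, where $0\le k<n$. The left-hand side is then
$$h_n(B,e)-h_k(B,e)-\sum_{j>k}h_j(B,e-1),$$
and the right-hand side is the same expression for $L$. Now use (i).
\end{proof}

\section{Dimension of Tor and products of several ideals}

We need the following regularity estimate, of a kind familiar from \cite{GLP,EHU}.

\begin{lemma}\label{reg}
Let $E$ be a complex of finitely generated graded free modules with $E_i=0$ for $i<0$. Suppose that each $E_i$ is generated in degrees at most $w+i$, and that $H_i(E)$ has finite length for $i\ge1$. Then $H^0_\mm(H_i(E))$ vanishes in degrees larger than $w+i$, for every $i\ge0$.
\end{lemma}

\begin{proof}
Let $R_i$ and $N_i$ be the image and the cokernel of $E_{i+1}\to E_i$. The exact sequences
$$0\to R_i\to E_i\to N_i\to0,\qquad0\to H_{i+1}(E)\to N_{i+1}\to R_i\to0$$
give $H^q_\mm(N_i)\hookrightarrow H^{q+1}_\mm(R_i)\cong H^{q+1}_\mm(N_{i+1})$ for $0\le q<n$. Hence $H^0_\mm(H_i(E))\subset H^0_\mm(N_i)$ embeds in $H^n_\mm(N_{i+n})$. The latter is a quotient of $H^n_\mm(E_{i+n})$, which vanishes in degrees larger than $w+i$.
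\end{proof}

Let $B_1,\dots,B_r$ be proper Borel-fixed ideals. Order $\cP(B_j)$ as $u_{j,1},\dots,u_{j,s_j}$ according to Lemma \ref{filtration}, with non-decreasing degrees if $B_j$ is lex. Let $\Lambda=\prod_j\{0,\dots,s_j\}$, with the componentwise partial order. For $\alpha=(a_1,\dots,a_r)\in\Lambda$, put
$$p(\alpha)=\#\{j:a_j>0\},\quad c(\alpha)=\sum_{a_j>0}c(u_{j,a_j}),\quad w(\alpha)=\sum_{a_j>0}(\deg u_{j,a_j}-1).$$
For integers $a<0\le b$ we set $\binom ab=0$. We write $S^{(k)}$ for a polynomial ring in $k$ variables. The first formula below extends the Eliahou--Kervaire formula \cite{EK}, which corresponds to $r=2$ and $B_2=\mm$.

\begin{proposition}\label{formula}
For all $i\ge r$ and all $d$,
\begin{align}
\tau_{i,d}(B_1,\dots,B_r)&\le\sum_{w(\alpha)=d-i}\binom{c(\alpha)-n}{i-p(\alpha)},\label{tor}\\
\pi_d(B_1,\dots,B_r)&\ge\sum_{p(\alpha)=r,\ c(\alpha)<n}H\big(S^{(n-c(\alpha))},d-w(\alpha)-r\big).\label{prod}
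\end{align}
If all the $B_j$ are lex, then both are equalities.
\end{proposition}

\begin{proof}
Choose $(g_1,\dots,g_r)$ general, so that in particular any $n$ of the $rn$ forms $g_j(x_l)$ are linearly independent. A Koszul complex on some of these forms is either acyclic or has homology of finite length. Monomial ideals, and the quotients of $S$ by them, have finite filtrations whose factors are shifted quotients of $S$ by sets of variables. Long exact sequences therefore give the following special case of the theorem of Miller and Speyer \cite{MS}.
\begin{itemize}
\item[$(*)$] If each $M_j$ is $g_j(A_j)$ or $S/g_j(A_j)$ for a monomial ideal $A_j$, then $\Tor_i(M_1,\dots,M_k)$ has finite length for $i\ge1$ and $k\le r$.
\end{itemize}

\textit{Step 1. A filtered complex.} By Lemma \ref{filtration} and iterated mapping cones (compare \cite{HT}), there are complexes $S=F_j^0\subset F_j^1\subset\dots\subset F_j^{s_j}$ such that $F_j^a$ is a free resolution of $S/g_j((u_{j,1},\dots,u_{j,a}))$. For $a>0$, the quotient $F_j^a/F_j^{a-1}$ is the Koszul complex on $g_j(x_1),\dots,g_j(x_{c(u_{j,a})})$, twisted by $-\deg u_{j,a}$ and starting in homological degree $1$. Put
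$$C=\bigotimes_jF_j^{s_j},\quad C_{\le\alpha}=\bigotimes_jF_j^{a_j},\quad C_{<\alpha}=\sum_{\beta<\alpha}C_{\le\beta},\quad C_\alpha=C_{\le\alpha}/C_{<\alpha}.$$
Then $C_\alpha$ is a Koszul complex on $c(\alpha)$ of the forms $g_j(x_l)$. It starts in homological degree $p(\alpha)$, and its $i$-th term is generated in degree $w(\alpha)+i$. There are two cases.
\begin{itemize}
\item[(a)] If $c(\alpha)<n$, then its only homology is $H_{p(\alpha)}(C_\alpha)$. This is a shifted copy of $S^{(n-c(\alpha))}$, so it has no non-zero submodule of finite length.
\item[(b)] If $c(\alpha)\ge n$, then for $i\ge p(\alpha)$ the module $H_i(C_\alpha)$ is a vector space of dimension $\binom{c(\alpha)-n}{i-p(\alpha)}$ concentrated in degree $w(\alpha)+i$.
\end{itemize}

Choose a total order $\preceq$ on $\Lambda$ which refines the partial order. Put $D_\alpha=\sum_{\beta\preceq\alpha}C_{\le\beta}$ and $D_\alpha^-=\sum_{\beta\prec\alpha}C_{\le\beta}$, so that $D_\alpha/D_\alpha^-=C_\alpha$. The images of the modules $H_i(D_\alpha)$ filter $H_i(C)$ with factors $Z_\alpha/Y_\alpha$, where $Z_\alpha$ and $Y_\alpha$ are the images in $H_i(C_\alpha)$ of $H_i(D_\alpha)$ and $H_{i+1}(C/D_\alpha)$, respectively.

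Let $i\ge r$. By (a) and (b), every $H_{i+1}(C_\beta)$ has finite length, and hence so does $Y_\alpha$. By $(*)$, so does $Z_\alpha/Y_\alpha$. Thus $Z_\alpha=0$ in case (a), and (b) gives \eqref{tor}.

\textit{Step 2. Lifting cycles.} Suppose that the $B_j$ are lex and that $c(\alpha)\ge n$. We claim that
\begin{equation}\label{lift}
H_i(C_{\le\alpha})\to H_i(C_\alpha)\ \text{ is surjective for every }i.
\end{equation}
We have $w(\beta)\le w(\alpha)$ for $\beta<\alpha$, so the $i$-th term of $C_{<\alpha}$ is generated in degrees at most $w(\alpha)+i$. By $(*)$ for $C_{\le\alpha}$ and by (b), $H_i(C_{<\alpha})$ has finite length for $i\ge1$. The image of the connecting map $H_{i+1}(C_\alpha)\to H_i(C_{<\alpha})$ has finite length and lies in degree $w(\alpha)+i+1$. It is zero by Lemma \ref{reg}, and \eqref{lift} follows.

Now let $i\ge r$. If $H_{i+1}(C_\beta)\ne0$, then $c(\beta)\ge n$. So \eqref{lift} shows that all the maps $H_i(D_\beta^-)\to H_i(D_\beta)$ are injective, and hence all the $Y_\alpha$ are zero. It also shows that $Z_\alpha=H_i(C_\alpha)$ in case (b). Thus \eqref{tor} is an equality.

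\textit{Step 3. Products.} The quotient $C'=\bigotimes_j(F_j^{s_j}/F_j^0)$ of $C$ is filtered by the $C_\alpha$ with $p(\alpha)=r$. It starts in homological degree $r$, and
$$N=H_r(C')=g_1(B_1)\otimes_S\dots\otimes_Sg_r(B_r).$$
As in Step 1, $N$ has a filtration whose factors $N_\alpha$ are quotients of the modules $H_r(C_\alpha)$ by submodules of finite length. So $N_\alpha=H_r(C_\alpha)$ in case (a), and $N_\alpha$ has finite length in case (b).

The kernel of $\bigotimes_{j\le k}g_j(B_j)\to\bigotimes_{j<k}g_j(B_j)$ is a quotient of
$$\Tor_1(g_1(B_1),\dots,g_{k-1}(B_{k-1}),S/g_k(B_k)),$$
which has finite length by $(*)$. Hence the multiplication map $N\to S$ has kernel of finite length, and
$$g_1(B_1)\cdots g_r(B_r)\cong N/H^0_\mm(N).$$
In the induced filtration of $H^0_\mm(N)$, the factor of index $\alpha$ is a submodule of $N_\alpha$, and it is zero in case (a). This proves \eqref{prod}. Suppose that the $B_j$ are lex and that $c(\alpha)\ge n$. Then $H_r(C_{\le\alpha})$ has finite length by $(*)$, and by \eqref{lift} its image in $N$ maps onto $N_\alpha$. So this factor of $H^0_\mm(N)$ is all of $N_\alpha$, and \eqref{prod} is an equality.
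\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
If some $I_j$ equals $S$, then (i) is trivial and that factor can be omitted in (ii). So we assume that the ideals are proper, and put $B_j=\Gin(I_j)$. By Lemma \ref{generic} and Proposition \ref{formula}, it is enough to show that replacing one $B_j$ by $L_j$ does not decrease the sum in \eqref{tor} and does not increase the sum in \eqref{prod}.

Fix the entries $a_l$ of $\alpha$ with $l\ne j$. Let $p',c',w'$ be their contributions to $p(\alpha),c(\alpha),w(\alpha)$. In \eqref{tor}, the term with $a_j=0$ does not depend on $B_j$. The other terms add up to
$$\sum_{u\in\cP(B_j),\ \deg u=d-i-w'+1}\binom{c(u)+c'-n}{i-p'-1},$$
to which Lemma \ref{compare}(ii) applies. In \eqref{prod}, terms occur only if $p'=r-1$ and $c'<n$. By \eqref{cones} they add up to $h_{n-c'}(B_j,d-w'-p')$, to which Lemma \ref{compare}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
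The two inequalities follow from Theorem \ref{many} with $r=2$, together with Lemma \ref{cell} for the pair $I^\lex,J^\lex$. Under the assumptions of the conjecture, the cases $i=0,1$ of \eqref{conj} follow from Theorem \ref{cm}, as noted in \cite{CM}, because $\Tor_0(S/I,S/J)=S/(I+J)$ and $\Tor_1(S/I,S/J)=(I\cap J)/IJ$.
\end{proof}

\begin{remark}\label{range}
The range $i\ge r$ in Theorem \ref{many} cannot be enlarged for any $r\ge2$. We adapt an example from \cite{CM}. Let $n=3$, $I=(x_1,x_2)^3+\mm^4$ and $J=(x_2,x_3)^3+\mm^4$. By Lemma \ref{cell}, $H(I\cap g(J),3)=1$, whereas $H(I^\lex\cap J^\oplex,3)=0$. So \eqref{conj} fails for $d=3$ and $i=0,1$.

Take $I_1=I$, $I_2=J$ and $I_3=\dots=I_r=(x_1^e)$ with $e\gg0$. Forms of degree $e$ annihilate $S/I$ and $S/I^\lex$. Hence, for $0\le q\le r-2$,
$$\tau_{i,3+qe}(I_1,\dots,I_r)=\binom{r-2}{q}\tau_{i-q,3}(I,J),$$
and the same holds for the lex ideals. So the inequality fails for $i=q$ and $i=q+1$.
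\end{remark}

\section{General intersections and shifted families}

A family of $m$-subsets of $[N]=\{1,\dots,N\}$ is \textit{shifted} if it is closed under replacing an element of a member by a smaller element not in that member. We deduce Theorem \ref{intersection} from the following inequality.

\begin{theorem}\label{shifted}
Let $1\le m\le N$ and $T=\binom Nm$. If $\cA$ and $\cB$ are shifted families of $m$-subsets of $[N]$ with $|\cA|\ge|\cB|$, then
$$|\cA\setminus\cB|^{\frac1m}+T^{\frac1m}\le|\cA|^{\frac1m}+(T-|\cB|)^{\frac1m}.$$
\end{theorem}

The FKG inequality \cite{FKG} gives $|\cA\cap\cB|\ge|\cA||\cB|/T$. Theorem \ref{shifted} strengthens this, since $x+y-1\le xy$ for $x,y\in[0,1]$.

For real numbers $0\le Y\le X\le T$ with $T>0$, define
$$f_m(X,Y;T)=f_m(Y,X;T)=X-\big(X^{\frac1m}+(T-Y)^{\frac1m}-T^{\frac1m}\big)^m.$$
The expression in parentheses is non-negative, and the theorem says that $|\cA\cap\cB|\ge f_m(|\cA|,|\cB|;T)$. The function $f_m$ is homogeneous of degree one in $(X,Y,T)$, and
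$$f_m(X,0;T)=0,\qquad f_m(X,T;T)=X,\qquad f_1(X,Y;T)=\min(X,Y).$$
When $m\ge2$, we write $k=m-1$ and extend $f_m$ by
$$f_m(X,Y;T)=f_m(Y,X;T)=X\,(Y/T)^{k/m}\quad\text{for }X<0\le Y\le T.$$

\begin{lemma}\label{concave}
Let $m\ge2$.
\begin{itemize}
\item[(i)] If $x,y,\sigma>0$ and $x^m+y^m=\sigma^m$, then $(x+y-\sigma)^{-k}\le x^{-k}+y^{-k}$.
\item[(ii)] For $0\le Y\le T$, the function $X\mapsto f_m(X,Y;T)$ is concave on $(-\infty,T]$, and its slopes lie in $[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may take $\sigma=1$. Put $p=(1-x)/x$ and $q=(1-y)/y$, so that $x+y-1=xy(1-pq)$. We have $mp\le(1+p)^m-1=y^m/x^m$, and likewise $mq\le x^m/y^m$. Hence $m^2pq\le1$ and
$$x^k+y^k=1+px^m+qy^m\ge1+mpq(y^m+x^m)=1+mpq.$$
It follows that
\begin{align*}
(x+y-1)^k(x^{-k}+y^{-k})&=(1-pq)^k(x^k+y^k)\\
&\ge(1-kpq)(1+mpq)=1+pq(1-kmpq)\ge1.
\end{align*}

(ii) The cases $Y=0$ and $Y=T$ are clear. In the region $0<Y<X<T$, put $x=X^{1/m}$, $y=(T-Y)^{1/m}$, $\sigma=T^{1/m}$ and $z=x+y-\sigma$. Then
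$$\frac{\partial f_m}{\partial X}=1-(z/x)^k,\qquad\frac{\partial f_m}{\partial Y}=(z/y)^k.$$
Both derivatives lie in $[0,1]$. Since $z/x=1-(\sigma-y)/x$ and $z/y=1-(\sigma-x)/y$, the first is non-increasing in $X$ and the second is non-increasing in $Y$. By symmetry, $f_m(-,Y;T)$ is therefore concave on $[0,Y]$ and on $[Y,T]$. At $X=Y$ its left slope is $(z/y)^k$ and its right slope is $1-(z/x)^k$, and the former is at least the latter by (i). Finally, its right slope at $0$ is $(Y/T)^{k/m}$, which is the slope of the extension.
\end{proof}

The next proposition supplies the inductive step.

\begin{proposition}\label{step}
Let $m\ge2$ and $0<\delta<1$, and put $T_0=(1-\delta)^m$ and $t=1-T_0$. For $X,Y\in[\delta^m,1)$, put
$$X_0=(X^{\frac1m}-\delta)^m,\quad Y_0=(Y^{\frac1m}-\delta)^m,\quad a_0=X-X_0,\quad b_0=Y-Y_0.$$
If $a_0\le a\le\min(X,t)$ and $b_0\le b\le\min(Y,t)$, then
$$\Phi(a,b):=f_m(X-a,Y-b;T_0)+f_k(a,b;t)\ \ge\ f_m(X,Y;1).$$
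\end{proposition}

\begin{proof}
Write $f=f_m(X,Y;1)$. By the extension of $f_m$, the function $\Phi$ is defined at all points of $[a_0,t]\times[b_0,t]$ with $a\le X$ or $b\le Y$. We check three corners and then use concavity.

\textit{Step 1: $\Phi(a_0,b_0)\ge f$.} By symmetry we may assume $X\ge Y$. Then $X_0\ge Y_0$ and $a_0\ge b_0$. Put
$$\omega=1-X^{\frac1m},\quad\xi=Y^{\frac1m},\quad y=(1-Y)^{\frac1m},\quad y_0=(T_0-Y_0)^{\frac1m}.$$
The function $\eta(s)=((s+1-\xi)^m-s^m)^{1/m}$ is strictly increasing for $s\ge0$. It is concave because, by Minkowski's inequality, the set of pairs $s,v\ge0$ with $(s^m+v^m)^{1/m}\le s+1-\xi$ is convex. Its values at $0$, $\xi-\delta$ and $\xi$ are $1-\xi$, $y_0$ and $y$. Hence $\omega\le1-\xi\le y_0<y\le1$, and for $0\le\theta\le\omega$ we have
$$\frac{y-y_0}{\delta}\le\frac{y-(1-\xi)}{\xi}\le\frac{y-\theta}{1-\theta}.$$
Thus
\begin{equation}\label{ratio}
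\frac{y_0-\theta}{y-\theta}\ge\frac{1-\delta-\theta}{1-\theta}\ge0.
\end{equation}
For $0\le p<q$ and $\rho=p/q$, put
$$D(p,q)=(q^k-p^k)(q^m-p^m)^{\frac1k-1}=q^{\frac1k}\cdot\frac{1-\rho^k}{1-\rho^m}\cdot(1-\rho^m)^{\frac1k}.$$
The last two factors decrease as $\rho$ increases. So \eqref{ratio} and $y\le1$ give $D(y_0-\theta,y-\theta)\le D(1-\delta-\theta,1-\theta)$. The function
$$R(\theta)=\big((1-\theta)^m-(1-\delta-\theta)^m\big)^{\frac1k}-\big((y-\theta)^m-(y_0-\theta)^m\big)^{\frac1k}$$
has derivative $\frac mk\big(D(y_0-\theta,y-\theta)-D(1-\delta-\theta,1-\theta)\big)\le0$. Put $c=(y-\omega)^m-(y_0-\omega)^m$. Since $y^m-y_0^m=t-b_0$, the inequality $R(\omega)\le R(0)$ reads
$$a_0^{\frac1k}+(t-b_0)^{\frac1k}-t^{\frac1k}\le c^{\frac1k}.$$
Therefore $f_k(a_0,b_0;t)\ge a_0-c$. Adding $f_m(X_0,Y_0;T_0)=X_0-(y_0-\omega)^m$, we obtain $\Phi(a_0,b_0)\ge X-(y-\omega)^m=f$.

\textit{Step 2: $\Phi(t,b_0)\ge f$ and $\Phi(a_0,t)\ge f$.} We make no assumption here on the order of $X$ and $Y$, so it suffices to prove the first inequality. Put $U=1-X$. For $1-\delta\le\sigma\le1$, now let $\xi=\sigma-1+Y^{1/m}$, and define the continuous function
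$$\psi(\sigma)=f_m(\sigma^m-U,\xi^m;\sigma^m)-\xi^m.$$
Then $\psi(1)=f-Y$ and $\psi(1-\delta)=\Phi(t,b_0)-Y$. We show that $\psi$ is non-increasing. For $1-\delta<\sigma<1$ we have $0<\xi<\sigma$. As $\sigma^m-\xi^m$ increases with $\sigma$, each of the following three cases occurs on an interval.

If $\sigma^m-U<0$, then $\psi=(\sigma^m-U)(\xi/\sigma)^k-\xi^m$, and so
$$\psi'=(\sigma^m-U)\frac{d}{d\sigma}(\xi/\sigma)^k\le0.$$

If $0\le\sigma^m-U\le\xi^m$, then $\psi=-(\xi+U^{1/m}-\sigma)^m$, which is constant.

If $\sigma^m-U>\xi^m$, put $x=(\sigma^m-U)^{1/m}$, $y=(\sigma^m-\xi^m)^{1/m}$ and $z=x+y-\sigma>0$. Then $\psi=x^m-z^m-\xi^m$, and
$$\frac{\psi'}m=\sigma^k-\xi^k-z^k\Big(\frac{\sigma^k}{x^k}+\frac{\sigma^k-\xi^k}{y^k}-1\Big).$$
So $\psi'\le0$ is equivalent to
\begin{equation}\label{quot}
\frac{z^{-k}-y^{-k}}{x^{-k}-\sigma^{-k}}\le\frac{\sigma^k}{\sigma^k-\xi^k}.
\end{equation}
The left-hand side equals $Q(\sigma-x)$, where
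$$Q(\omega)=\int_0^\omega(y-\theta)^{-m}d\theta\Big/\int_0^\omega(\sigma-\theta)^{-m}d\theta\qquad(0<\omega<y).$$
The ratio of the integrands increases with $\theta$, so $Q$ is non-decreasing. Moreover $\sigma-x<\sigma-\xi<y$. By Lemma \ref{concave}(i),
$$Q(\sigma-x)\le Q(\sigma-\xi)=\frac{(\xi+y-\sigma)^{-k}-y^{-k}}{\xi^{-k}-\sigma^{-k}}\le\frac{\xi^{-k}}{\xi^{-k}-\sigma^{-k}},$$
which is \eqref{quot}.

\textit{Step 3.} Let $b_0\le b\le\min(Y,t)$. By Lemma \ref{concave}(ii) and the concavity of $f_1$, the function $\Phi(a_0,-)$ is concave on $[b_0,t]$. So Steps 1 and 2 give $\Phi(a_0,b)\ge f$.

Next, $\Phi(t,b)=b+f_m(X-t,Y-b;T_0)$ is non-decreasing in $b\in[b_0,\min(Y,t)]$. This follows from the bound on the slopes if $X\ge t$, and from the formula for the extension if $X<t$. So $\Phi(t,b)\ge\Phi(t,b_0)\ge f$.

Finally, $\Phi(-,b)$ is concave on $[a_0,t]$, and we have shown that it is at least $f$ at both endpoints.
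\end{proof}

\begin{proof}[Proof of Theorem \ref{shifted}]
We prove $|\cA\cap\cB|\ge f_m(|\cA|,|\cB|;T)$ for all shifted $\cA$ and $\cB$, by induction on $N$. Equality holds if $m=1$, since the families are then nested. It also holds if one family is empty or consists of all $m$-subsets. We exclude these cases, so that $2\le m<N$.

Let $\cA_0$ consist of the members of $\cA$ not containing $1$, and let $\cA_1$ consist of the other members, with $1$ deleted. Define $\cB_0$ and $\cB_1$ in the same way. All four families are shifted on $\{2,\dots,N\}$. We claim that
\begin{equation}\label{growth}
|\cA|^{\frac1m}-|\cA_0|^{\frac1m}\ge\binom Nm^{\frac1m}-\binom{N-1}m^{\frac1m}.
\end{equation}
We use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo}: if a family of $m$-sets has $\binom sm$ members, with $s\ge m$ real, then at least $\binom s{m-1}$ sets of size $m-1$ are contained in some member.

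If $\cA_0\ne\emptyset$, write $|\cA_0|=\binom sm$ with $m\le s\le N-1$. As $\cA$ is shifted, every $(m-1)$-subset of a member of $\cA_0$ lies in $\cA_1$. Hence $|\cA|\ge\binom{s+1}m$. If $\cA_0=\emptyset$, the same holds with $s=m-1$. The function $s\mapsto\binom sm^{1/m}$ is concave on $[m-1,\infty)$, being a constant times a geometric mean of non-negative affine functions. This proves \eqref{growth}, and the same inequality holds for $\cB$.

Define $\delta$ by $(1-\delta)^m=\binom{N-1}m/T$. By \eqref{growth}, the numbers
$$X=|\cA|/T,\quad Y=|\cB|/T,\quad a=|\cA_1|/T,\quad b=|\cB_1|/T$$
satisfy the assumptions of Proposition \ref{step}, in which $t=\binom{N-1}{m-1}/T$. By induction and homogeneity,
$$|\cA\cap\cB|=|\cA_0\cap\cB_0|+|\cA_1\cap\cB_1|\ge T\,\Phi(a,b)\ge f_m(|\cA|,|\cB|;T).\qedhere$$
\end{proof}

A set of monomials of degree $d$ is \textit{strongly stable} if it is closed under the moves $ux_{j+1}\mapsto ux_j$. With $N=n+d-1$, the maps
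\begin{align*}
x_{i_1}\cdots x_{i_d}&\mapsto\{i_1,i_2+1,\dots,i_d+d-1\}\qquad(i_1\le\dots\le i_d),\\
x_1^{e_1}\cdots x_n^{e_n}&\mapsto\{e_n+1,\ e_n+e_{n-1}+2,\ \dots,\ e_n+\dots+e_2+n-1\}
\end{align*}
are bijections from the monomials of degree $d$ to the $m$-subsets of $[N]$, for $m=d$ and $m=n-1$ respectively. Under either map, the moves above correspond to lowering one element of a set by one. So strongly stable sets correspond to shifted families.

\begin{proof}[Proof of Theorem \ref{intersection}]
Put $B=\Gin(I)$ and $B'=\op(\Gin(J))$. Lemma \ref{generic} for $i=0$ and Lemma \ref{cell} give
$$H(S/(I+g(J)),d)\le H(S/(B+B'),d).$$
Equivalently, $H(I\cap g(J),d)\le H(B\cap B',d)$. Let $\cA$ be the set of monomials of degree $d$ in $B$, and let $\cB$ be the set of those not in $B'$. By the assumption on the characteristic, the degree $d$ monomials of a Borel-fixed ideal form a strongly stable set. Hence both $\cA$ and $\cB$ are strongly stable. We have
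\begin{gather*}
|\cA|=H(I,d),\qquad|\cB|=H(S/J,d),\\
|\cA\setminus\cB|=H(B\cap B',d),\qquad|\cB\setminus\cA|=H(S/(B+B'),d).
\end{gather*}
Theorem \ref{shifted} applied to $(\cA,\cB)$ gives (i), and applied to $(\cB,\cA)$ gives (ii).
\end{proof}

\begin{corollary}\label{asymp}
Let $\mathrm{char}(K)=0$ and $n\ge2$. There is a constant $\gamma_n$, depending only on $n$, with the following property. If $I,J$ are homogeneous ideals, $g$ is general, $d\ge1$ and $H(I,d)+H(J,d)\ge H(S,d)$, then
$$H(I\cap g(J),d)\le H(I^\lex\cap J^\oplex,d)+\gamma_nd^{\,n-2}.$$
\end{corollary}

\begin{proof}
Let $m=n-1$. Let $a,b\in\{0,\dots,d+1\}$ be minimal such that $x_1^aS_{d-a}\subset I^\lex$ and $x_n^bS_{d-b}\subset J^\oplex$. Then $m!\,H(I,d)\le(d-a+m+1)^m$, and similarly for $J$. Also $m!\,H(S,d)\ge(d+1)^m$. Theorem \ref{intersection}(i) gives
$$m!\,H(I\cap g(J),d)\le(d-a-b+2m+1)^m,$$
where $0\le d-a-b+2m+1\le d+2m+1$. On the other hand, $I^\lex\cap J^\oplex$ contains $x_1^ax_n^bS_{d-a-b}$, so $m!\,H(I^\lex\cap J^\oplex,d)\ge\max(d-a-b+1,0)^m$. The two bounds differ by at most $2m^2(d+2m+1)^{m-1}$.
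\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{intersection} is asymptotically sharp. Fix $m$ and $\alpha,\beta\in(0,1)$ with $\alpha+\beta>1$, and let $N\to\infty$. Let $\cA$ consist of the $m$-subsets of $[N]$ whose largest element is at most $\alpha^{1/m}N$. Let $\cB$ consist of those whose smallest element is at most $(1-\beta^{1/m})N$. Both families are shifted. The densities of $\cA$, of the complement of $\cB$, and of $\cA\setminus\cB$ tend to
$$\alpha,\qquad\beta,\qquad(\alpha^{1/m}+\beta^{1/m}-1)^m.$$
Using either bijection above, let $I$ be generated by $\cA$ and $J$ by the complement of $\cB$. Then $I$ and $\op(J)$ are Borel-fixed, so $H(I\cap g(J),d)=|\cA\setminus\cB|$ by Lemma \ref{cell}. The ratio of the two sides of (i) therefore tends to $1$. Interchanging $\cA$ and $\cB$ gives the same conclusion for (ii).

Some assumption on the characteristic is necessary. The example $I=(x_1^p,x_2^p)$, $J=(x_2^p)$ of \cite{CM} violates (ii) when $n=2$, $m=1$ and $d=p=\mathrm{char}(K)$.
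\end{remark}

\begin{remark}\label{nopair}
The assumption on $J$ in Theorem \ref{cm}(i) cannot be removed by choosing other ideals in place of $I^\lex$ and $J^\oplex$. Let $\mathrm{char}(K)=0$, $n=3$, $I=(x_1,x_2)^3$ and $J=(x_2,x_3)^3$. Suppose that some pair maximizes the Hilbert function of the general intersection in every degree, among all pairs with the Hilbert functions of $I$ and $J$. By Lemmas \ref{generic} and \ref{cell}, we may take it to be $(B,\op(B'))$ with $B$ and $B'$ Borel-fixed.

There are only two strongly stable sets of four cubic monomials. They consist of $x_1^3$, $x_1^2x_2$, $x_1x_2^2$ and one of $x_2^3$, $x_1^2x_3$. Since $H(B\cap\op(B'),3)\ge H(I\cap J,3)=1$, both $B$ and $B'$ must contain $x_2^3$. Comparing Hilbert functions, we get $B=I$ and $\op(B')=J$. This is a contradiction, because $H(I\cap J,5)=9$, while $(I^\lex\cap J^\oplex)_5=x_1x_3S_3$ has dimension $10$.
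\end{remark}

\end{document}
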